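\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Systems of submodules of tame type]{Systems of Submodules of Tame Type\\ and the Choice of the Base Ring}
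\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP$ be a finite poset and $\Lambda$ a commutative uniserial ring of length $n$. We show that if the pair $(\cP,n)$ is tame, then the whole Auslander-Reiten quiver of the category $\sub_\Lambda\cP$ of submodule representations, together with the types of its objects, depends only on $n$ and the residue field. For wild pairs this can fail, and it does so at every prime. In particular, for even $n\geq40$ the Auslander-Reiten quivers for subgroups of $2^n$-bounded groups and for submodules of $\F_2[T]/T^n$-modules admit no type preserving isomorphism.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Lambda$ be a commutative uniserial ring of length $n$, with radical generator $\pi$ and residue field $k$. The basic examples are $\Z/p^n$ and $k[T]/T^n$. Given a finite poset $\cP$, an object $M$ of $\sub_\Lambda\cP$ is a finitely generated $\Lambda$-module $M_*$ with submodules $M_x$, $x\in\cP$, such that $M_x\subset M_y$ for $x\leq y$. Morphisms are the linear maps which respect these submodules. Let $\bar\cP$ be obtained from $\cP$ by adding a smallest element $0$ and a largest element $*$, and put $M_0=0$. The {\it type} of a $\Lambda$-module is the partition formed by the lengths of its cyclic summands, and the type of $M$ is the family of the types of the $M_x$, $x\in\bar\cP$.

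\smallskip
Schmidmeier \cite{schmidmeier} asked to what extent the Auslander-Reiten quiver of $\sub_\Lambda\cP$ and the types of its objects depend on $\Lambda$. His Theorem~1.1 compares a component over $\Lambda$ with a component over a second ring $\Delta$ of length $n$. Suppose the two components contain isomorphic finite slices, and that corresponding objects in the slices have the same type and are determined by it. Then there is a type preserving isomorphism between the components. The slices have to be computed over both rings, and a component with infinitely many orbits, such as a tube, has no finite slice.

\smallskip
We replace these hypotheses by a condition on $\cP$ and $n$ alone, and obtain all components at once. Consider the infinite poset $S=S(\cP,n)=\bar\cP\times\Z$ with
$$(x,i)\leq(y,j)\quad\text{if}\quad(x\leq y\text{ and }i\leq j)\quad\text{or}\quad i+n\leq j.$$
Its representations over $k$ are the graded counterparts of the objects over $k[T]/T^n$. We call $(\cP,n)$ {\it tame} if $S$ contains none of Nazarova's posets
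$$(1,1,1,1,1),\quad(1,1,1,2),\quad(2,2,3),\quad(1,3,4),\quad(N,5),\quad(1,2,6).$$
Here a tuple stands for a disjoint union, a number for a chain with that many elements, and $N$ for the zigzag $a<b>c<d$. Finite type is included. For all other pairs the representations of $S$ are wild, by Nazarova's theorem \cite[Chapter 15]{simson}.

\begin{theorem}\label{main}
Let $(\cP,n)$ be tame, and let $\Lambda$, $\Delta$ be commutative uniserial rings of length $n$ with isomorphic residue fields. There is a bijection $M\mapsto M'$ from the isomorphism classes of indecomposable objects in $\sub_\Lambda\cP$ to those in $\sub_\Delta\cP$ with the following properties.
\begin{enumerate}
\item For all $x<y$ in $\bar\cP$, the modules $M_y/M_x$ and $M'_y/M'_x$ have the same type. In particular, $M$ and $M'$ have the same type.
\item The modules $\Hom(M,N)$ and $\Hom(M',N')$ have the same length.
\item The bijection defines an isomorphism of the two Auslander-Reiten quivers as valued translation quivers.
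\end{enumerate}
\end{theorem}

In finite type the residue fields may even differ (Remark~\ref{finite}). The hypothesis on $(\cP,n)$ cannot be omitted.

\begin{theorem}\label{counter}
In each of the following cases there is no type preserving isomorphism of translation quivers between the Auslander-Reiten quivers of $\sub_\Lambda\cP$ for $\Lambda=\Z/p^n$ and for $\Lambda=\F_p[T]/T^n$.
\begin{enumerate}
\item $\cP$ is the one-point poset, $p=2$, and $n\geq40$ is even.
\item $p$ is an odd prime, $\cP$ is the chain with $p^2-2$ elements, and $n=p^3$.
\end{enumerate}
\end{theorem}

\smallskip
{\it Subgroups of abelian groups.}
For the one-point poset and $\Lambda=\Z/p^n$ we are dealing with Birkhoff's problem \cite{birkhoff} of classifying subgroup embeddings. Our method settles the case $n=6$, and with it three further cases of infinite type: two nested subgroups in a $p^4$-bounded group, four nested subgroups in a $p^3$-bounded group, and two arbitrary subgroups in a $p^3$-bounded group. It also applies to $p^3$-bounded subgroups in $p^7$-bounded groups. On the other hand, Theorem~\ref{counter}(1) answers the isomorphism problem of \cite{schmidmeier} in the negative already for a single subgroup.

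\smallskip
{\it Related results.}
For finite type see Plahotnik \cite{plahotnik}, Richman and Walker \cite{rw}, and the work on tiled orders by Zavadskij and Kirichenko \cite{zk} and Rump \cite{rump}. Ringel and Schmidmeier \cite{rs-inv} solved the one-point case over $k[T]/T^6$. For $n\leq3$, Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{gkkp} found a type preserving bijection between the indecomposables over $\Z/p^n$ and $\F_p[T]/T^n$ in separated monomorphism categories; this covers all chains $\cP$. Kvamme \cite{kvamme} surveys the area.

The closest earlier result is Schlegel's recent solution of Birkhoff's problem \cite{schlegel}. For the one-point poset and $n\leq6$ he obtains a bijection between the indecomposables over $\Lambda$ and over $k[T]/T^n$, and shows that the Auslander-Reiten quivers agree up to finitely many arrows. His proof uses ideal quotients and machine verified computations. Theorem~\ref{main} covers all tame pairs, all arrows and the translation, and its proof needs no machine computation.

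We do not determine which wild pairs are independent of the ring, and for their components the criterion in \cite{schmidmeier} is not superseded. Also, Theorem~\ref{counter} does not rule out type preserving bijections which ignore the translation. For the one-point poset, $n\geq7$ and odd $p$ the isomorphism problem is left open.

\smallskip
{\it The contents of each section.}
In Section~\ref{lengths} we recover types and the Auslander-Reiten quiver from the lengths of homomorphism spaces. Section~\ref{lattices} attaches a representation of $S$ to a system of lattices, and gives conditions for lifting objects and morphisms. In Section~\ref{slopes} these conditions are deduced from the existence of a slope function. Section~\ref{isomorphy} shows that every tame pair with $n\geq2$ has a slope function, except possibly for one family with $n=2$ which we treat directly. This proves Theorem~\ref{main}. Theorem~\ref{counter} is proved in Section~\ref{dependence}, by studying the fixed points of powers of the translation $\tau$.

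\smallskip
{\it Notation and Remarks.}
We write $\ell$ for length, $[M,N]=\ell\Hom(M,N)$, and $d_M=\ell(\End M/\rad\End M)$. Several ideas are borrowed. The periodic poset $S$ goes back to \cite{zk}, and the use of the numbers $[M,N]$ to Auslander \cite{auslander82}. Lemma~\ref{langton} adapts Langton's elementary modifications of vector bundles \cite{langton}, and Proposition~\ref{critical} is modelled on Ringel's tubular extensions \cite[4.7]{ringel}. Proposition~\ref{garland} passes to a $k$-linear factor category, as is done in \cite{gkkp,schlegel}.

\section{Lengths of homomorphism spaces.}\label{lengths}

The category $\sub_\Lambda\cP$ has kernels, images and cokernels: form them on the total modules and take the induced submodules. Each indecomposable object has a source map and a sink map, see \cite{as} and \cite[Section 2]{schmidmeier}. The kernel of the sink map ending at $C$ is $\tau C$, or zero if $C$ is projective. We call $M$ {\it cyclic} if $M_*$ is a nonzero cyclic module. Cyclic objects are determined by their types, and the types which occur do not depend on $\Lambda$.

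\begin{definition}
A {\it matching} between $\sub_\Lambda\cP$ and $\sub_\Delta\cP$ is a bijection $M\mapsto M'$ between the isomorphism classes of indecomposables which preserves the numbers $[M,N]$ and $d_M$, and sends each cyclic object to the cyclic object of the same type.
\end{definition}

\begin{proposition}\label{matching}
A matching has the properties {\rm(1)--(3)} in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Property (2) is part of the definition. For (1), let $x<y$ and $j\geq1$. Let $Z_*$ be $\Lambda/\pi^j$ if $x=0$ and $\Lambda$ otherwise. Put $Z_u=Z_*$ for $u\geq y$, $Z_u=\pi^jZ_*$ for the other $u\geq x$, and $Z_u=0$ for the remaining $u$. Then $Z$ is cyclic and $\Hom(Z,M)=\{m\in M_y:\pi^jm\in M_x\}$. Hence
$$\ell\soc^j(M_y/M_x)=[Z,M]-\ell(M_x).$$
The case $x=0$ shows that the lengths of all $M_y$ are preserved, and then (1) follows.

For (3), extend the matching additively. If $Y\to E$ is a source map with cokernel $W$, then $[Y,M]-[E,M]+[W,M]$ is $d_Y$ times the multiplicity of $Y$ in $M$. So $M$ is determined by the function $[-,M]$. Let $B\to C$ and $B_1\to C'$ be sink maps with kernels $A$ and $A_1$. For indecomposable $Y$, the number $[Y,A]-[Y,B]+[Y,C]$ is $d_C$ if $Y\cong C$ and zero otherwise. The corresponding formula holds for $C'$, and therefore
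$$A'\oplus B_1\cong A_1\oplus B'.$$
No endomorphism is irreducible: an irreducible map is injective or surjective in every component, as one sees by factoring it over its image, and such an endomorphism is invertible. Thus $A$ and $B$ have no common summand, nor have $A_1$ and $B_1$. It follows that $A'\cong A_1$ and $B'\cong B_1$. So the matching preserves projectives, the translation and the arrows. The valuation of an arrow $Y\to C$ consists of the multiplicity $m$ of $Y$ in $B$ and the number $m\,d_Y/d_C$, so it is preserved too.
\end{proof}

\section{Lattices and their leading terms.}\label{lattices}

We pass from submodules to lattices, and from lattices to representations of $S$. By \cite{hungerford} we may write $\Lambda=\cO/\pi^n$ for a complete discrete valuation ring $\cO$. Let $K$ be its field of fractions.

A {\it lattice system} $L$ is a finite dimensional $K$-space $V$ with full $\cO$-lattices $L_x$, $x\in\bar\cP$, such that $L_x\subset L_y$ for $x\leq y$ and $\pi^nL_*\subset L_0$. Its {\it rank} is $\dim V$. With the linear maps which respect the lattices, these systems form a Krull-Schmidt category. Put $\Phi L=(L_x/L_0)_x$. Using free covers one sees that the functor $\Phi$ to $\sub_\Lambda\cP$ is full and dense, and that
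\begin{equation}\label{homphi}
\Hom(\Phi L,\Phi L')=\Hom(L,L')/\Hom_\cO(L_*,L'_0).
\end{equation}
The denominator consists of the maps which factor through copies of the system $\mathbf 1$ all of whose lattices equal $\cO$. Hence $\Phi$ induces a bijection from the indecomposable lattice systems other than $\mathbf 1$ to the indecomposables in $\sub_\Lambda\cP$, and this bijection preserves $\End/\rad\End$.

For $s=(x,i)\in S$ put $s+j=(x,i+j)$ and $L_s=\pi^{-i}L_x$. Then $s\leq t$ implies $L_s\subset L_t$.

\smallskip
An {\it $S$-space} $X$ is a finite dimensional $k$-space $|X|$ with subspaces $X_s$, $s\in S$, which increase with $s$ and satisfy $X_{(x,i)}=0$ for $i\ll0$ and $X_{(x,i)}=|X|$ for $i\gg0$. Its shifts are given by $X(i)_s=X_{s+i}$. A sequence of $S$-spaces is {\it exact} if it is exact at each $s$. There are enough projectives, namely the sums of the one dimensional $S$-spaces $Q_s$ which are nonzero precisely at the points $t\geq s$. The groups $\Ext^j$ refer to this exact structure.

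A {\it marking} of $L$ is a further full lattice $F\subset V$. A marked system defines an $S$-space $\gr L$, where
$$|\gr L|=F/\pi F,\qquad(\gr L)_s=\text{the image of }L_s\cap F.$$
Replacing $F$ by $\pi^iF$ replaces $\gr L$ by $(\gr L)(i)$. For marked systems $L$, $L'$ let
$$\Hom^i(L,L')=\{f\in\Hom(L,L'):f(F)\subset\pi^iF'\}.$$
This is a complete and exhaustive filtration of $\Hom(L,L')$. The {\it leading term} of $f\in\Hom^i$ is the reduction of $\pi^{-i}f$ modulo $\pi$. Leading terms give an embedding
\begin{equation}\label{lead}
\Hom^i(L,L')/\Hom^{i+1}(L,L')\longrightarrow\Hom(\gr L,(\gr L')(i)).
\end{equation}

Let $\hat Q_s$ be the system in $K$ with marking $\cO$ and lattices $\pi^{m_y}\cO$, where $m_y=\min\{j:s\leq(y,j)\}$. Then $\gr\hat Q_s=Q_s$ and $\Hom(\hat Q_s,L')=L'_s$. So each projective $Q$ has a lift $\hat Q$ such that \eqref{lead} is bijective for $L=\hat Q$.

\begin{lemma}\label{strict}
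Let $f\in\Hom^0(L,L')$ have a leading term $\bar f$ which is onto at each $s$. Then $f$ maps $L_s\cap F$ onto $L'_s\cap F'$ for each $s$, and $\gr\Ker f=\Ker\bar f$ for the induced lattices and marking. If $\bar f$ is invertible, so is $f$.
\end{lemma}

\begin{proof}
Given $v\in L'_s\cap F'$, there is $u_0\in L_s\cap F$ such that $v-f(u_0)$ lies in $L'_s\cap\pi F'=\pi(L'_{s+1}\cap F')$. Iterating, we find $u_j\in L_{s+j}\cap F$ such that $\sum\pi^ju_j\in L_s\cap F$ maps to $v$. Large $s$ give $f(F)=F'$, and small $s$ give $f(L_x)=L'_x$. In particular $|\gr\Ker f|=|\Ker\bar f|$. If $u\in L_s\cap F$ represents an element of $\Ker\bar f$, then $f(u)=f(u')$ for some $u'\in L_s\cap\pi F$, and $u-u'$ is a representative in $\Ker f$. The last assertion follows.
\end{proof}

\begin{lemma}\label{liftmaps}
Let $X=\gr L$ and $Y=\gr L'$. If $\Ext^1(X,Y(j))=0$ for all $j>i$, then \eqref{lead} is bijective.
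\end{lemma}

\begin{proof}
Choose an exact sequence $0\to X_1\to Q\to X\to0$ with $Q$ projective, and lift $Q\to X$ to a map $\hat Q\to L$ in $\Hom^0$. By Lemma~\ref{strict}, this map is onto on lattices and markings, and its kernel $L^1$ has $\gr L^1=X_1$.

Given $\varphi:X\to Y(i)$, lift its composition with $Q\to X$ to $h\in\Hom^i(\hat Q,L')$. The restriction of $h$ to $L^1$ lies in $\Hom^j$ for $j=i+1$. Its leading term $X_1\to Y(j)$ extends to $Q$, since $\Ext^1(X,Y(j))=0$. Subtracting from $h$ a lift in $\Hom^j$ of this extension moves the restriction into $\Hom^{j+1}$. Repeat this for all $j>i$. The limit vanishes on $L^1$ and induces a map in $\Hom^i(L,L')$ with leading term $\varphi$.
\end{proof}

\begin{lemma}\label{liftobjects}
If $\Ext^2(X,X(i))=0$ for all $i>0$, then $X\cong\gr L$ for some marked system $L$.
\end{lemma}

\begin{proof}
Let $(Q^\bullet,d)$ be a projective resolution of $X$, with $d:Q^j\to Q^{j-1}$. Lift $d$ to maps $D:\hat Q^j\to\hat Q^{j-1}$ in $\Hom^0$. Then $D^2\in\Hom^1$. Suppose $D^2\in\Hom^i$ with $i\geq1$. As $D$ commutes with $D^2$, the leading term of $D^2$ is a chain map. It represents an element of $\Ext^2(X,X(i))=0$, so it equals $d\eta+\eta d$ for some maps $\eta:Q^j\to Q^{j-1}(i)$. If $H\in\Hom^i$ lifts $\eta$, then $(D-H)^2\in\Hom^{i+1}$. Passing to the limit we may assume that $D^2=0$.

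Let $F^j$ be the marking of $\hat Q^j$. The rank of each $D$ is at least that of its reduction $d$. Since $D^2=0$ and $Q^\bullet$ is exact at $Q^1$, the ranks agree for $F^1\to F^0$. Hence the cokernel $F$ of this map is free, and $F/\pi F=|X|$. Let $L_x$ be the image of $\hat Q^0_x$ in $K\otimes F$. Clearly $X_s\subset(\gr L)_s$.

Conversely, let $v\in L_s\cap F$ be the image of $u\in\hat Q^0_s\cap\pi^{-i}F^0$. If $i>0$, the class of $\pi^iu$ lies in $Q^0_{s-i}$ and vanishes in $|X|$. So it is the class of $D(w)$ for some $w\in\hat Q^1_{s-i}\cap F^1$. Replacing $u$ by $u-\pi^{-i}D(w)$ lowers $i$. When $i=0$, we see that the class of $v$ lies in $X_s$.
\end{proof}

\section{Slope functions.}\label{slopes}

The next notion involves only $S$ and the field $k$. We show that it yields a matching, and then give two criteria for its existence.

\begin{definition}
A {\it slope function} assigns an integer $\mu X$ to each indecomposable $S$-space $X$, such that $\mu(X(1))=\mu X+1$, and $\mu X\leq\mu Y$ whenever $\Hom(X,Y)\neq0$. The {\it slopes} of an arbitrary $S$-space are those of its indecomposable summands.
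\end{definition}

In the next three statements we assume that a slope function is given.

\begin{lemma}\label{vanish}
If $X$, $Y$ are indecomposable and $\mu X<\mu Y$, then $\Ext^1(X,Y)$ and $\Ext^2(X,Y)$ vanish.
\end{lemma}

\begin{proof}
Given $0\to Y\to E\to X\to0$, write $E=E'\oplus E''$, where $E'$ has slopes $>\mu X$ and $E''$ has slopes $\leq\mu X$. The maps $Y\to E''$ and $E'\to X$ are zero, so $Y=E'$ and the sequence splits.

Next choose $0\to X_1\to Q\to X\to0$ with $Q$ projective and no summand of $Q$ mapping to zero. The slopes of $Q$, and hence those of $X_1$, are at most $\mu X$. Thus $\Ext^2(X,Y)=\Ext^1(X_1,Y)=0$.
\end{proof}

\begin{lemma}\label{langton}
Every lattice system $L$ has a marking for which all slopes of $\gr L$ are zero.
\end{lemma}

\begin{proof}
Take any marking $F$, and let $m_0$ and $m$ be the smallest and the largest slope of $X=\gr L$. Suppose $m_0<m$. Write $X=X'\oplus X''$, where $X'$ collects the summands of slope $m$. Let $F_1$ be the preimage of $|X'|$ in $F$, and let $Y$ be the $S$-space defined by the marking $F_1$. The sequence $0\to\pi F/\pi F_1\to F_1/\pi F_1\to F_1/\pi F\to0$ gives an exact sequence
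$$0\to X''(1)\to Y\to X'\to0.$$
Indeed, $L_s\cap F_1$ maps onto $X_s\cap|X'|=X'_s$. The kernel is the image of $L_s\cap\pi F$, which is $X(1)_s$ modulo $|X'|$.

Each indecomposable summand of $Y$ receives a nonzero map from $X''(1)\oplus X'$ and has a nonzero map to it. So the slopes of $Y$ lie between $m_0+1$ and $m$. After finitely many steps all slopes are equal, and multiplying the marking by a power of $\pi$ makes them zero.
\end{proof}

\begin{proposition}\label{slopematch}
Any two rings $\Lambda$, $\Delta$ of length $n$ with residue field $k$ admit a matching.
\end{proposition}

\begin{proof}
Let $L$, $L'$ be marked systems such that all slopes of $X=\gr L$ and $Y=\gr L'$ are zero. For $i<0$ we have $\Hom(X,Y(i))=0$, so $\Hom(L,L')=\Hom^0(L,L')$. For $i\geq0$ the map \eqref{lead} is bijective by Lemmas~\ref{vanish} and~\ref{liftmaps}. With Lemma~\ref{strict} we conclude that $L\cong L'$ if and only if $X\cong Y$, and that $\End L\to\End X$ is onto with kernel in the radical.

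By Lemmas~\ref{vanish} and~\ref{liftobjects}, every $S$-space of slope zero arises in this way, and by Lemma~\ref{langton} so does every lattice system. Thus we have a bijection between the indecomposable lattice systems and the indecomposable $S$-spaces of slope zero, and it preserves $\End/\rad\End$. If $\dim|X|=1$, then $L_x=\pi^{m_x}F$ with $m_x=\min\{j:X_{(x,j)}\neq0\}$. So $X$ alone decides whether $L\cong\mathbf 1$ and, if not, determines the type of the cyclic object $\Phi L$.

It remains to see that $[\Phi L,\Phi L']$ depends only on $X$ and $Y$. Let $W=\Hom_\cO(F,F')$, and for a full lattice $H$ in $K\otimes W$ let $h_i(H)$ be the dimension of $(H\cap\pi^iW)/(H\cap\pi^{i+1}W)$. By \eqref{homphi},
$$[\Phi L,\Phi L']=\sum_{i\in\Z}\big(h_i(\Hom(L,L'))-h_i(\Hom_\cO(L_*,L'_0))\big).$$
The first term is $\dim\Hom(X,Y(i))$. The second is determined by the elementary divisors of $L_*$ relative to $F$ and of $L'_0$ relative to $F'$. These can be read off from the dimensions of the spaces $X_{(*,j)}$ and $Y_{(0,j)}$. Composing the bijections for $\Lambda$ and $\Delta$ therefore gives a matching.
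\end{proof}

A {\it path} is a finite sequence of nonzero maps between indecomposable $S$-spaces, each starting where the previous one ends.

\begin{lemma}\label{path}
If there are indecomposable $S$-spaces $X$, $Y$ with no path from $X$ to $Y$, then there is a slope function.
\end{lemma}

\begin{proof}
Let $\mu Z$ be the largest $i$ for which there is a path from $X(i)$ to $Z$. Such a path exists for $i\ll0$, since then every linear map $|X|\to|Z|$ is a morphism $X(i)\to Z$. For $i\gg0$ there is likewise a nonzero map $Z\to Y(i)$, and hence no path from $X(i)$ to $Z$. So $\mu$ is well defined, and it clearly has the two required properties.
\end{proof}

Kleiner's {\it critical} posets $C$ are listed below. Each comes with weights $w_c$, $c\in C$, and a number $w_*$. We write $w(U)=\sum_{c\in U}w_c$, so that $w(C)=2w_*$. The weights on $N$ are given in the order $a,b,c,d$.
$$\begin{array}{c|c|c}
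C&(w_c)&w_*\\\hline
(1,1,1,1)&1;\ 1;\ 1;\ 1&2\\
(2,2,2)&1,1;\ 1,1;\ 1,1&3\\
(1,3,3)&2;\ 1,1,1;\ 1,1,1&4\\
(N,4)&2,1,1,2;\ 1,1,1,1&5\\
(1,2,5)&3;\ 2,2;\ 1,1,1,1,1&6
\end{array}$$

\begin{proposition}\label{nocritical}
If $S$ contains no critical poset, then there is a slope function.
\end{proposition}

\begin{proof}
A finite poset without critical subposets has finite representation type, and its indecomposable representations admit no cycle of nonzero nonisomorphisms \cite[Chapters 10, 11]{simson}. The identity of $|X|$ is a nonzero nonisomorphism $X\to X(1)$. A path from $X(1)$ to $X$ would therefore give such a cycle, after restriction to a large finite part of $S$. Now apply Lemma~\ref{path}.
\end{proof}

\begin{proposition}\label{critical}
There is a slope function if $S$ contains a critical poset $C$ such that:
\begin{enumerate}
\item[(a)] Each $s\in S\setminus C$ satisfies $w(C_{<s})\geq w_*$ or $w(C_{>s})\geq w_*$.
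\item[(b)] For each $U\subset C$ of weight $w_*$, the points $s\in S\setminus C$ with $C_{>s}=U$ form a chain.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $k$ be algebraically closed. The incidence algebra of $C\cup\{*\}$ is tame concealed: it is tame hereditary unless $C=(N,4)$, for which see \cite{hv}. We use the following facts \cite[4.3]{ringel}. An indecomposable module $Z$ is preprojective, regular or preinjective according as its defect
$$\partial Z=\sum_{c\in C}w_c\dim Z_c-w_*\dim Z_*$$
is negative, zero or positive. There are no nonzero maps from a later one of these classes to an earlier one. The regular modules form an exact abelian subcategory. Finally, $\Ext^1(Z,Z')=0$ if $Z'$ is preinjective and $Z$ has no preinjective summand.

For an upper set $U\subset C$, let $k^U$ be the module which is $k$ on $U\cup\{*\}$ and zero elsewhere. Its defect is $w(U)-w_*$. Its nonzero submodules are the $k^{U'}$ with $U'\subset U$. So it is simple regular if $w(U)=w_*$.

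Let $X$ be an $S$-space. Write its restriction to $C$ as $X^+\oplus X''$, where $X^+$ is preinjective and $X''$ has no preinjective summand. We claim that $|X^+|$ is the total space of a direct summand of $X$. Consider a point $s\notin C$.

If $w(C_{<s})\geq w_*$, then a linear form which vanishes on $X_s$ is a morphism $X|_C\to k^{U}$ with $U=C\setminus C_{<s}$. As $\partial k^U\leq0$, it vanishes on $X^+$. Thus $|X^+|\subset X_s$.

Otherwise put $U=C_{>s}$, so that $X_s\subset\bigcap_{c\in U}X_c=\Hom(k^U,X|_C)$. If $w(U)>w_*$, then $k^U$ is preinjective and $X_s\subset|X^+|$.

In both cases $X_s$ is compatible with every complement of $|X^+|$. By (a), the remaining points have $w(U)=w_*$. Fix such a set $U$. By (b), the projections of the corresponding $X_s$ to $|X''|$ form a flag. Choose a basis $v_1,\dots,v_r$ of its largest member, adapted to the flag. Choose $v_i^+\in|X^+|$ such that $v_i+v_i^+\in X_s$ whenever $v_i$ lies in the projection of $X_s$.

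Taken for all $U$ together, the $v_i$ and the $v_i^+$ define maps $\alpha:R\to X''$ and $\psi:R\to X^+$, where $R$ is a sum of simple regular modules $k^U$. The map $\alpha$ lands in the regular part of $X''$. It is injective, because the $k^U$ are pairwise nonisomorphic with endomorphism ring $k$, and the $v_i$ are linearly independent for each $U$. So its cokernel has no preinjective summand, and $\psi=h\alpha$ for some $h:X''\to X^+$. The graph of $h$ is a complement of $|X^+|$ which is compatible with every $X_s$, $s\in S$. This proves the claim.

Hence an indecomposable $S$-space has either $X''=0$ or $X^+=0$. There is no nonzero map from one of the first kind to one of the second kind, and so no path. Now $Q_{(x,i)}$ is of the first kind for $i\ll0$ and of the second kind for $i\gg0$. Thus Lemma~\ref{path} applies.

For arbitrary $k$, the indecomposable summands of $X\otimes\bar k$, with $X$ indecomposable, are conjugate under the automorphisms of $\bar k$ over $k$. So they are all of the same kind, and the last paragraph remains valid.
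\end{proof}

\section{Isomorphy of Auslander-Reiten quivers.}\label{isomorphy}

We now sort the tame pairs into those covered by Section~\ref{slopes} and one further family. Let $G$ be the poset made of three two-element antichains $A$, $B$, $B'$, whose only relations say that each element of $B$ is below each element of $B'$.

\begin{lemma}\label{noG}
If $(\cP,n)$ is tame and $S$ does not contain $G$, then there is a slope function.
\end{lemma}

\begin{proof}
By Proposition~\ref{nocritical} we may assume that $S$ contains a critical poset $C$. We verify (a) and (b) in Proposition~\ref{critical}. For a finite poset containing none of Nazarova's posets, the Tits form
$$q(z)=z_*^2+\sum_sz_s^2+\sum_{s<t}z_sz_t-z_*\sum_sz_s$$
is nonnegative on nonnegative vectors \cite[Chapter 15]{simson}. Let $s\notin C$, with unit vector $e_s$. Since $q(w)=0$, we have for all $m\geq0$
$$0\leq q(mw+e_s)=1+m\big(w(C_{<s})+w(C_{>s})-w_*\big).$$
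So $w(C_{<s})+w(C_{>s})\geq w_*$. Suppose both sets are nonempty. Then they lie in one connected component of $C$. A component which is a chain has weight less than $w_*$. In the component $N$, the two sets cannot contain both $a$ and $d$, so their total weight is at most $4<w_*$. Therefore one of the sets is empty, and (a) holds.

Suppose $s,t\notin C$ are incomparable, with $C_{>s}=C_{>t}=U$ of weight $w_*$. Then $s$ and $t$ are incomparable with all elements of the lower set $D=C\setminus U$, which has weight $w_*$. The set $D$ is disconnected, since it does not lie in a chain component and the only lower set of weight $5$ in $N$ is $\{a,c,d\}$. If $D$ has at least three elements, it contains $(1,1,1)$ or $(1,2)$, and adding $s,t$ gives one of Nazarova's posets. If $D$ has two elements, the table shows that $C=(1,1,1,1)$, and then $C\cup\{s,t\}\cong G$. This proves (b).
\end{proof}

A {\it garland} is a poset $\cP_1<\dots<\cP_r$ in which each block $\cP_i$ is a point or a two-element antichain.

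\begin{lemma}\label{withG}
If $(\cP,n)$ is tame, $n\geq2$, and $S$ contains $G$, then $n=2$ and $\cP$ is a garland.
\end{lemma}

\begin{proof}
Note that $G$ has two distinct four-element antichains which intersect.

Let $n\geq3$ and let $\cP$ be a chain, so that $\bar\cP=\{0<\dots<m-1\}$. In an antichain of $S$ the second coordinates strictly decrease as the first ones increase, and differ by less than $n$. So $m,n\geq4$. The antichain $(0,3),(1,2),(2,1),(3,0)$ extends to $(1,1,1,2)$ by $(0,4)$ if $n\geq5$, and by $(4,0)$ if $m\geq5$. Hence $m=n=4$. But then the four-element antichains are the shifts of the one above, and these are disjoint.

Let $n\geq3$ and let $a,b\in\cP$ be incomparable. Then $(0,1)$, $(a,0)$, $(b,0)$, $(*,-1)$ is an antichain. If $n\geq4$, adding $(*,-2)$ gives $(1,1,1,2)$. A third element $c\in\cP$ is below neither of $a,b$ or above neither of them, and adding $(c,-1)$ or $(c,1)$, respectively, gives $(1,1,1,2)$. Hence $n=3$ and $\cP=\{a,b\}$. Again the four-element antichains are the shifts of the one given, and are disjoint.

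Thus $n=2$. Three incomparable elements of $\cP\times\{0\}$ would form $(1,1,1,2)$ with $(*,-1)<(0,1)$, so $\cP$ has width at most two. For subsets of $\cP$, write $X\prec Y$ if no element of $Y$ is less than or equal to an element of $X$. This means that $X\times\{1\}$ and $Y\times\{0\}$ are mutually incomparable. So tameness excludes
\begin{equation}\label{excl}
X\prec Y\quad\text{with one of $X$, $Y$ isomorphic to $(1,1)$, the other to $(1,2)$.}
\end{equation}

A four-element antichain in $S$ has two elements in each of two adjacent layers $\bar\cP\times\{i\}$. If the subset $A$ of $G$ met two layers, both $B$ and $B'$ would meet these layers, contradicting $B<B'$. So $A$, $B$, $B'$ each lie in one layer, say $A$ in layer $0$, and we view them as subsets of $\cP$. If $B$ and $B'$ lie in layer $-1$, then $A\prec B\prec B'$. If they lie in layer $1$, then $B\prec B'\prec A$. Otherwise $B'\prec A\prec B$. In all cases there are two-element antichains $X\prec Y\prec Z$ in $\cP$.

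Suppose $z\notin Y$ is incomparable with an element of $Y$. Then $z$ is above or below the other element, and $Y\cup\{z\}\cong(1,2)$. We get $X\prec Y\cup\{z\}$ or $Y\cup\{z\}\prec Z$, respectively, contrary to \eqref{excl}. So every element outside $Y$ is above all of $Y$ or below all of $Y$. A subposet $(1,2)$ of $\cP$ would thus lie entirely above or entirely below $Y$, again contrary to \eqref{excl}. Hence each element of $\cP$ is incomparable with at most one other, and $\cP$ is a garland.
\end{proof}

\begin{proposition}\label{garland}
If $\cP$ is a garland, then any two rings of length two with residue field $k$ admit a matching.
\end{proposition}

\begin{proof}
For an object $M$, let $N_{2i-1}$ be the intersection and $N_{2i}$ the sum of the $M_x$ with $x\in\cP_i$. This gives a flag $N$ in $M_*$. Put $W_i=N_{2i}/N_{2i-1}$. To give $M$ is to give a flag with $W_i=0$ for the one-point blocks, and a decomposition $W_i=W_a\oplus W_b$ for each block $\cP_i=\{a,b\}$. Morphisms are maps of flags which respect the decompositions.

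Let $J_a$ be the cyclic object which is $\Lambda$ at the points $\geq a$ and zero elsewhere. Then $\Hom(J_a,M)=M_a$ and $\Hom(M,J_a)=\Hom_\Lambda(M_*/M_b,\Lambda)$. If $\pi W_a\neq0$, some element of $M_a$ generates a free summand of $M_*/M_b$, so $J_a$ is a summand of $M$. Hence every indecomposable other than the $J_a$ lies in the full subcategory $\mathcal C$ defined by $\pi W_i=0$ for all $i$.

Let $\mathcal F$ be the category of flags which underlie objects of $\mathcal C$. Every flag is a sum of cyclic ones. Indeed, for a chain and $n=2$, the poset $S$ is a union of two chains, formed by the even and the odd layers. So its indecomposable representations are one dimensional, and Proposition~\ref{nocritical} and the proof of Proposition~\ref{slopematch} apply.

The homomorphisms between two cyclic flags form a cyclic module, generated by a map $1\mapsto\pi^c$. Both $c$ and the length of this module depend only on the types. Modulo multiples of $\pi$, a composition of such generators is a generator or zero, again depending only on the types. On the spaces $W_i$, with powers of $\pi$ as bases, the generators act by $0$ or $1$ in the same manner. Therefore the $k$-category $\mathcal F/\pi\mathcal F$, the functors $W_i$ on it, and the lengths of the modules $\pi\Hom(N,N')$ are independent of $\Lambda$.

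Let $\mathcal D$ be the category of objects of $\mathcal F/\pi\mathcal F$ equipped with decompositions of the $W_i$. It is independent of $\Lambda$. The functor $\mathcal C\to\mathcal D$ is full and dense, and its kernel $\pi\Hom(N,N')$ has square zero. So it is bijective on indecomposables and preserves $\End/\rad\End$. The image of $M$ in $\mathcal D$ determines the lengths of all $M_x$, whether $M$ is cyclic, and the numbers $[M,-]$ and $[-,M]$ on $\mathcal C$. By the formulas above it also determines $[J_a,M]$ and $[M,J_a]$. Sending each $J_a$ to its counterpart completes the matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=1$ the two rings are isomorphic. Let $n\geq2$. If $S$ does not contain $G$, then Lemma~\ref{noG} and Proposition~\ref{slopematch} provide a matching. If $S$ contains $G$, then Lemma~\ref{withG} and Proposition~\ref{garland} provide one. Now apply Proposition~\ref{matching}.
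\end{proof}

\begin{remark}\label{finite}
Suppose $S$ contains no critical poset. Then the indecomposable $S$-spaces have endomorphism ring $k$ and are determined by their dimension vectors. These vectors and the dimensions of the homomorphism spaces are obtained by knitting, and so are the same for all fields \cite[Chapters 10, 11]{simson}. In this case the proof of Proposition~\ref{slopematch} gives a matching for any two rings of length $n$.
\end{remark}

\begin{example}[Systems of subgroups]
In the following cases, conditions (a) and (b) of Proposition~\ref{critical} can be checked directly by looking at the points just above and just below $C$ in each row $\{x\}\times\Z$. So the conclusions of Theorem~\ref{main} hold.
$$\begin{array}{c|c|l}
\cP&n&C\\\hline
1&6&(0,4),(0,5);\ (1,2),(1,3);\ (*,0),(*,1)\\
1<2&4&(0,3);\ (1,2);\ (2,1);\ (*,0)\\
1<2<3<4&3&(0,2),(1,2);\ (2,1),(3,1);\ (4,0),(*,0)\\
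a,\ b\text{ incomparable}&3&(0,2);\ (a,1);\ (b,1);\ (*,0)
\end{array}$$
The first line is Birkhoff's problem, where $w_*=3$ and all weights are $1$. Each of $(0,6)$, $(1,4)$, $(*,2)$ lies above three points of $C$. Each of $(0,3)$, $(1,1)$, $(*,-1)$ lies below three points of $C$, and these triples are distinct. The points further down lie below at least four.
\end{example}

\begin{example}[Bounded subgroups]
Let $\mathcal S_m(\Lambda)$ be the category of pairs $M_1\subset M_*$ with $\pi^mM_1=0$. Sections~\ref{lattices} and~\ref{slopes} apply to it with the same proofs, once the relations $(1,i)\leq(0,j)$ for $i+m\leq j$ are added to $S$. So does Proposition~\ref{matching}, as far as types and the Auslander-Reiten quiver are concerned. For $(m,n)=(3,7)$, the points
$$(1,0)<(1,1)>(0,1)<(0,2),\qquad(*,-4)<\dots<(*,-1)$$
form a copy $C$ of $(N,4)$. Every other point lies above or below a subset of weight at least $6$, so (a) and (b) hold. Thus $\mathcal S_3(\Z/p^7)$ and $\mathcal S_3(\F_p[T]/T^7)$ have the same Auslander-Reiten quiver, types included. The same is true for $(m,n)=(4,6)$, by restricting the matching for $n=6$. These are the two cases in which parametrized families first occur \cite{schmidmeier}.
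\end{example}

\section{Dependence on the base ring.}\label{dependence}

A type preserving isomorphism of Auslander-Reiten quivers extends additively to the objects without projective summands. It then preserves the number of those objects of a given type which are fixed by a given power of $\tau$. We show that this number can depend on the ring. The valuation of $\cO$ is denoted by $\val$.

\smallskip
For the one-point poset we need the following count. Let $\cO$ have residue field $\F_2$, and put $R=\cO/\pi^{10}$. Let $\nu(\cO)$ be the number of $\GL_3(R)$-orbits of pairs $(U_1,U_2)$ of submodules of $R^3$ for which $(U_2,U_1)$ lies in the same orbit.

\begin{lemma}\label{count}
We have $\nu(\Z_2)>\nu(\F_2[[T]])$.
\end{lemma}

\begin{proof}
Count the triples $(g,U_1,U_2)$ with $gU_1=U_2$ and $gU_2=U_1$. Each orbit as above contributes $|\GL_3(R)|$ triples, so
$$\nu(\cO)=\sum_U\operatorname{Prob}(g^2U=U),$$
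where $g$ is uniformly distributed in $\GL_3(\cO)$. Each $U$ is conjugate to $\bigoplus\pi^{\lambda_i}R$ for a unique sequence $0\leq\lambda_1\leq\lambda_2\leq\lambda_3\leq10$, and the number of conjugates is the same for both rings. Put $a=\lambda_2-\lambda_1$ and $b=\lambda_3-\lambda_2$, so that $a+b\leq10$. Write
\begin{gather*}
u=g_{21},\quad v=g_{32},\quad w=g_{31},\\
s_1=g_{11}+g_{22},\quad s_2=g_{22}+g_{33},\quad s_3=g_{11}+g_{33}.
\end{gather*}
The condition on $g$ is that the entries of $g^2$ below the diagonal satisfy
$$e_1=us_1+wg_{23}\in\pi^a\cO,\quad e_2=vs_2+wg_{12}\in\pi^b\cO,\quad e_3=ws_3+uv\in\pi^{a+b}\cO.$$
We compare the probabilities for the two rings, according to the residue class of $g$.

If $w$ is a unit, we can use $e_3,e_1,e_2$ as coordinates in place of $g_{11},g_{23},g_{12}$. They are independent and uniform in their residue classes, so the probabilities agree.

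If $w$ is not a unit but $u$ is, use $e_1$, $e_3$ and $f=g_{12}-s_2s_3/u$ in place of $g_{11}$, $v$ and $g_{12}$. Since $e_2=(s_2/u)e_3+wf$, the second condition can be replaced by $wf\in\pi^b\cO$. Now $e_1,e_3,w,f$ are independent and uniform in their residue classes, and again the probabilities agree. The case where $v$ is a unit follows by reflecting $g$ in the antidiagonal.

It remains to consider all $g$ with $u,v,w\in\pi\cO$. Here the entries are independent, with the diagonal ones uniform in $1+\pi\cO$ and the upper ones uniform in $\cO$. For both rings, any two of $s_1,s_2,s_3$ are independent and uniform in $\pi\cO$. Fix nonzero $u,v,w$ with valuations $\alpha,\beta,\gamma\geq1$, and put
$$i=\min(a,\gamma)-\alpha,\qquad j=\min(b,\gamma)-\beta.$$
Average over $g_{23}$ and $g_{12}$. Up to a positive factor which depends only on $a,b,\gamma$, we obtain the probability of the event
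$$\val s_1\geq i,\qquad\val s_2\geq j,\qquad ws_3+uv\in\pi^{a+b}\cO.$$
If $i\leq1$ or $j\leq1$, at most two of $s_1,s_2,s_3$ are constrained. The probability then depends only on $a,b,\alpha,\beta,\gamma$.

Let $i,j\geq2$. Then $\alpha+\beta<a+b$, so the event requires $\gamma+\val s_3=\alpha+\beta$, and hence $\gamma<\alpha+\beta$. Since $\gamma\geq\alpha+2$ and $\gamma\geq\beta+2$, we get $\alpha,\beta\geq3$ and so $a,b\geq5$. The only possibility is
$$a=b=5,\qquad\alpha=\beta=3,\qquad\gamma=5.$$
The event then says that $s_1,s_2\in\pi^2\cO$ and that $s_3$ lies in a given coset of $\pi^5\cO$, whose elements have valuation one. Now $s_3=s_1+s_2-2g_{22}$. So the event is impossible over $\F_2[[T]]$, while it has positive probability over $\Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(1)]
We use two known facts. First, passing to the stable category of $\Lambda$-modules gives a bijection from the isomorphism classes of embeddings without projective summands to the isomorphism classes of morphisms in the stable category \cite[Theorem A]{gkkp}. Second, $\tau^3$ corresponds under this bijection to $-\tau_\Lambda^3\Omega^{-1}$, and $\tau_\Lambda\cong\Omega^2$ is the identity functor up to isomorphism \cite[Section 6]{rs-tau}. So $\tau^3$ acts on isomorphism classes as $\Omega$.

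Let $n=2h$ with $h\geq20$, and put $E=\Lambda/\pi^{10}$, $E'=\Lambda/\pi^{n-10}$ and $H=\Lambda/\pi^h$. Let $\mathcal X$ be the set of classes of embeddings $M_1\subset M_*$ without projective summands such that
$$M_1\cong E^3\oplus E'^3,\qquad M_*\cong H^3\oplus(\text{a free module}).$$
These are conditions on the type. The set $\mathcal X$ corresponds to the isomorphism classes of stable maps $E^3\oplus E'^3\to H^3$.

The stable homomorphisms $E\to H$ and $E'\to H$ form free $R$-modules of rank one, generated by $1\mapsto\pi^{h-10}$ and $1\mapsto1$. Every composition $E\to E'\to H$ is zero, since $n-20\geq h$. Every composition $E'\to E\to H$ has image in $\pi^{10}H$, and so is stably zero. Thus a stable map is a pair $(f_1,f_2)$ of $3\times3$ matrices over $R$, and the isomorphisms act by
$$(f_1,f_2)\mapsto(gf_1g_1,\ gf_2g_2),\qquad g,g_1,g_2\in\GL_3(R).$$
Taking images identifies $\mathcal X$ with the set of $\GL_3(R)$-orbits of pairs of submodules of $R^3$.

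The functor $\Omega$ is a $\Lambda$-linear equivalence which exchanges $E$ and $E'$ and fixes $H$. So it exchanges $f_1$ and $f_2$ up to units. Hence $\tau^3$ has exactly $\nu(\cO)$ fixed points in $\mathcal X$, and Lemma~\ref{count} finishes the proof.
\end{proof}

For the second part let $\cP$ be a chain, and write $\bar\cP=\{0<\dots<a-1\}$. Extend each lattice system to all $i\in\Z$ by $L_{i+a}=\pi^{-n}L_i$. Define the {\it rotation} by $(\rho L)_i=L_{i+1}$; then $\rho^aL\cong L$.

\begin{lemma}\label{rotation}
Let $L$ be an indecomposable lattice system of rank at least two. Then $\tau^2\Phi L\cong\Phi L$ if and only if $\rho^2L\cong L$.
\end{lemma}

\begin{proof}
Let $H$ be the path algebra over $\cO$ of the oriented cycle with $a$ vertices, and $z$ the sum of its arrows. The lattice systems are the lattices over the order $\Gamma=H/(z^a-\pi^n)$, whose indecomposable projectives have rank one.

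The paths of length less than $a$ are a basis of $\Gamma$. The linear form which is $1$ on the paths of length $a-1$ and $0$ on the shorter ones is a Frobenius form. Its Nakayama automorphism rotates the cycle by one step. The translation for lattices over such an order is $\Omega$ composed with the Nakayama functor \cite{auslander78}, so $\tau L\cong\Omega\rho^{\pm1}L$.

Each lattice has projective dimension at most one over $H$, and $z^a-\pi^n$ is a central nonzerodivisor. So the lattice is given by a matrix factorization, and its projective resolution over $\Gamma$ has period two, as in \cite{eisenbud}. Hence $\tau^2L\cong\rho^{\pm2}L$.

Finally, $\Phi$ is exact, full and dense, and it kills only maps through the projective and injective lattice $\mathbf 1$. So it takes almost split sequences to almost split sequences, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(2)]
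Here $a=p^2$ and $n=pa$. Consider a $2\times2$ matrix $h$ over $\cO$, not divisible by $\pi$, with $\tr h=\pi^pt$ and $\det h=\pi^{2p}d$, where $t\in\cO$ and $d$ is a unit. By the Cayley-Hamilton theorem,
$$h^m=\pi^{p(m-1)}u_mh-\pi^{pm}d\,u_{m-1},$$
where $u_0=0$, $u_1=1$ and $u_{m+1}=tu_m-du_{m-1}$. So the cokernel of $h^m$ has type
\begin{equation}\label{cok}
(pm+e_m,\ pm-e_m),\qquad e_m=\max(0,\ p-\val u_m).
\end{equation}
Put $\delta=t^2-4d$. For odd $m$ and a primitive $m$-th root of unity $\zeta$, we have the identity of integer polynomials
$$u_m=\prod_{j=1}^{(m-1)/2}\big(\delta+(2-\zeta^j-\zeta^{-j})d\big).$$
In particular $u_m\equiv\delta^{(m-1)/2}$ modulo $p$ if $m$ is a power of $p$.

Over $\cO=\F_p[[T]]$, let $h$ be the companion matrix with $t=2$ and $d=1+T$. Then $\val\delta=1$, so $\val u_p=(p-1)/2$ and $\val u_a=(p^2-1)/2\geq p$. By \eqref{cok} we have $h^a\cO^2=\pi^n\cO^2$. Therefore $L_i=h^{-i}\cO^2$ defines a lattice system with $\rho L\cong L$. For $M=\Phi L$, the module $M_1$ is cyclic of length $2p$, the module $M_p$ has type \eqref{cok} with $e_p=(p+1)/2$, and $M_*$ has two cyclic summands.

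The system $L$ is indecomposable. Otherwise each of the cyclic modules $L_{i+1}/L_i$ would belong to one summand of rank one, and the parts of the type of $M_p$ would be divisible by $2p$. By Lemma~\ref{rotation}, $\tau^2M\cong M$.

Suppose that over $\Z/p^n$ there is an indecomposable $M'=\Phi L'$ of the same type with $\tau^2M'\cong M'$, where $L'$ is indecomposable. We have $L'_0\subset\pi L'_*$, since otherwise $\mathbf 1$ would split off. So $L'$ has rank two. By Lemma~\ref{rotation}, and since $a$ is odd, $\rho L'\cong L'$. Thus $L'_i=h^{-i}\cO^2$ for a matrix $h$ over $\cO=\Z_p$ whose cokernel is cyclic of length $2p$. As $h^a\cO^2=\pi^n\cO^2$, both eigenvalues of $h$ have valuation $p$. So $h$ has the form considered above, and \eqref{cok} gives
$$\val u_p=(p-1)/2,\qquad\val u_a\geq p.$$
The first equation shows that $p$ divides $\delta$. Now $u_a/u_p$ is a product of $p(p-1)/2$ factors $\delta+(2-\xi-\xi^{-1})d$, where $\xi$ is a primitive $p^2$-th root of unity. Each factor has valuation $2/(p(p-1))$, because this is the valuation of $2-\xi-\xi^{-1}$ and it is less than one. Hence $\val u_a=(p+1)/2<p$, a contradiction.
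\end{proof}

\end{document}
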